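\documentclass{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newcommand{\real}{\mathbb{R}}
\newcommand{\tor}{\mathbb{T}}
\newcommand{\integer}{\mathbb{Z}}
\newcommand{\rational}{\mathbb{Q}}
\newcommand{\field}{\mathbb{F}}
\newcommand{\sys}{\mathrm{sys}}
\newcommand{\cd}{\operatorname{cd}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[ABELIAN SUBGROUPS AND CONTINUOUS GEODESICS]{ABELIAN SUBGROUPS AND FLAT TORI IN SPACES WITH CONTINUOUS GEODESICS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a compact and locally simply connected length space with no conjugate points, possibly of infinite dimension. The Abelian subgroups of $\pi_1(X)$ are free of bounded rank, the rank is at most the covering dimension of $X$, and the elementary amenable subgroups are Bieberbach groups. When $X$ is an ANR, the absence of conjugate points may be replaced by the existence of a continuous choice of shortest paths in the universal cover. An Abelian subgroup whose rank equals the covering dimension has an orbit isometric to a lattice in a normed space. If $X$ is a Riemannian polyhedron with no conjugate points, such a subgroup preserves a Euclidean flat. The last two statements fail when the dimension exceeds the rank by one.
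\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact and locally simply connected length space, $(\hat{X},d)$ its universal cover, and $\Gamma = \pi_1(X)$ the group of deck transformations. One says that $X$ has \textbf{no conjugate points} if there is exactly one geodesic, that is, one locally shortest path, between any two points of $\hat{X}$. A \textbf{continuous geodesic bicombing} of $\hat{X}$ is a continuous map $\sigma : \hat{X} \times \hat{X} \times [0,1] \to \hat{X}$ such that $\sigma(x,y,\cdot)$ is a constant-speed shortest path from $x$ to $y$. No convexity or equivariance is required of $\sigma$. Throughout, $X$ is assumed to satisfy at least one of the following conditions:
\begin{enumerate}
    \item[(A)] $X$ has no conjugate points;
    \item[(B)] $X$ is an absolute neighborhood retract (ANR), and $\hat{X}$ has a continuous geodesic bicombing.
\end{enumerate}
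Unique shortest paths in a proper space vary continuously \cite[I.3.13]{BH}, so there is a bicombing in both cases. Hence $\hat{X}$ and its balls are contractible. If the covering dimension $\dim X$ is finite, local contractibility makes $X$ an ANR \cite{Hu}, and (A) is then a special case of (B).

Dibble \cite{Dibble} proved that, if $X$ has no conjugate points and its Hausdorff dimension $\dim_H X$ is finite, then the Abelian subgroups of $\Gamma$ are free of rank at most $\dim_H X$. Since $\dim X \leq \dim_H X$, the following theorem weakens both hypotheses and sharpens the bound. Here $\cd$ denotes cohomological dimension, and a subgroup is \textbf{straight} if it is quasi-isometrically embedded.

\begin{theorem}\label{main theorem}
    The number $\cd \Gamma$ is finite, even if $\dim X = \infty$. Every Abelian subgroup of $\Gamma$ is straight and isomorphic to $\integer^k$, where $k \leq \cd \Gamma \leq \dim X$.
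\end{theorem}

\noindent In the absence of conjugate points, the straightness of finitely generated Abelian subgroups is due to Croke--Schroeder \cite{CS} for analytic Riemannian metrics, and to Lebedeva \cite{Lebedeva2002} and Kleiner (unpublished; see \cite{IK}) without analyticity. In case (A), only a nerve argument needs to be added to the work of Lebedeva and Dibble. In case (B), the starting point of that work is missing, because locally shortest paths need not minimize. It is recovered by the next result. For $\gamma \in \Gamma$, write
\[
    d_\gamma(x) = d(x,\gamma x) \qquad \textrm{and} \qquad |\gamma|_\infty = \lim_{m \to \infty} \frac{d(x,\gamma^m x)}{m}\textrm{.}
\]

\begin{theorem}\label{displacement}
    For every $\gamma \in \Gamma$, $\min d_\gamma = |\gamma|_\infty$.
\end{theorem}

\noindent For bicombings that satisfy a convexity inequality, formulas of this kind were obtained by Gaubert--Vigeral \cite{GV} and Descombes--Lang \cite{DL}; see also \cite{AHPZ}. Their arguments use contractions or Lipschitz barycenters, which continuity alone does not provide. The proof here uses the equivariant cohomology of spaces of polygons.

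The conclusion of \cite{Dibble} about solvable subgroups extends as follows.

\begin{theorem}\label{amenable subgroups}
    Every elementary amenable subgroup of $\Gamma$ is a Bieberbach group.
\end{theorem}

Tori attain the bound in Theorem \ref{main theorem}. The flat torus theorem is known to fail for manifolds with no conjugate points (see \cite[\S 3.2]{Dibble2}), but it turns out to survive whenever the bound is attained. A \textbf{Riemannian polyhedron} is a finite simplicial complex with the length metric induced by smooth Riemannian metrics on its closed simplices that agree on common faces.

\begin{theorem}\label{maximal rank}
    Suppose $A \cong \integer^k$ is a subgroup of $\Gamma$ and $k = \dim X$.
    \begin{enumerate}
        \item[(a)] There exists $y \in \hat{X}$ such that $d(y,\gamma y) = |\gamma|_\infty$ for all $\gamma \in A$. The orbit $Ay$ is therefore isometric to a lattice in a $k$-dimensional normed space.
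        \item[(b)] If $X$ is a Riemannian polyhedron with no conjugate points, then $\hat{X}$ contains an $A$-invariant isometric copy of Euclidean $\real^k$, on which $A$ acts by translations.
    \end{enumerate}
    For each $k \geq 2$, both conclusions fail for a subgroup $\integer^k$ of the fundamental group of some $(k+1)$-dimensional Riemannian polyhedron with no conjugate points.
\end{theorem}

\noindent When $X$ is a Riemannian torus, part (b) is the theorem of Burago--Ivanov \cite{BI}, whose integral inequality is used in the proof. Lebedeva \cite{Lebedeva2005} extended their theorem to polyhedra without boundary whose entire fundamental group has polynomial growth. Part (b) assumes nothing about the boundary or about the rest of $\Gamma$.

The second section derives Theorems \ref{main theorem} and \ref{amenable subgroups} from Theorem \ref{displacement}, which is proved in the third. The last two sections prove Theorem \ref{maximal rank} and record two questions that are not settled here.

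\section{Proof of Theorems \ref{main theorem} and \ref{amenable subgroups}}

One may suppose that $\Gamma$ is nontrivial. Let $\sys(X) > 0$ be the infimum of $d_\gamma(x)$ over all $x \in \hat{X}$ and $\gamma \neq e$.

Take a finite open cover of $X$ by sets contained in balls of radius less than $\sys(X)/2$, and let $m+1$ be its multiplicity. If $\dim X$ is finite, one may arrange that $m \leq \dim X$. The preimage of each member is a disjoint union of copies of it, which $\Gamma$ permutes freely. The nerve $\mathcal{N}$ of the resulting cover of $\hat{X}$ has dimension $m$. It is a free $\Gamma$-complex, since the vertices of a simplex lie over distinct members of the cover of $X$. There are equivariant maps
\[
    E\Gamma \to \hat{X} \to \mathcal{N} \to E\Gamma\textrm{,}
\]
given by the contractibility of $\hat{X}$, a partition of unity, and the universal property of $E\Gamma$. Their composition is equivariantly homotopic to the identity. Thus $B\Gamma$ is dominated by an $m$-dimensional complex, and $\cd \Gamma \leq m$. In particular, $\Gamma$ is torsion free, and each Abelian subgroup $A$ has finite rank $k \leq \cd \Gamma$.

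Finite generation now follows as in \cite{Dibble}. The function $|\cdot|_\infty$ is invariant under conjugation, is subadditive on commuting elements, and satisfies $|\gamma^n|_\infty = |n||\gamma|_\infty$. Its restriction to $A$ therefore extends to a seminorm on $A \otimes \rational \cong \rational^k$ and, by continuity, to a seminorm $\|\cdot\|_\infty$ on $\real^k$. By Theorem \ref{displacement}, the open set $\{\|w\|_\infty < \sys(X)\}$ contains no nonzero element of $A$. Hence $A$ is discrete in $\real^k$, and $A \cong \integer^k$. By Minkowski's theorem, that symmetric convex set has finite volume, so $\|\cdot\|_\infty$ is a norm. Since $|\gamma|_\infty$ is at most a constant times the word length of $\gamma$ in $\Gamma$, $A$ is straight. This proves Theorem \ref{main theorem}.

Let $H \leq \Gamma$ be elementary amenable. Its Hirsch length is at most $\cd H$ \cite{Hillman}, and a torsion-free elementary amenable group of finite Hirsch length is virtually solvable \cite{HL}. By Mal'cev's theorem, a solvable group whose Abelian subgroups are finitely generated is polycyclic \cite{Segal}. So $H$ is virtually polycyclic.

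That $H$ is virtually Abelian follows by a familiar induction on Hirsch length (cf. \cite{CS,Conner}). If $H$ is nontrivial, it has a finite-index subgroup $N \rtimes \langle \beta \rangle$ with $N$ of smaller Hirsch length. By induction, $N$ has a characteristic Abelian subgroup $A$ of finite index. Conjugation by $\beta$ preserves both the lattice $A$ and the norm $\|\cdot\|_\infty$, so some $\beta^n$ with $n > 0$ centralizes $A$. Then $\langle A,\beta^n \rangle$ is Abelian and has finite index in $H$. Being finitely generated, torsion free, and virtually Abelian, $H$ is a Bieberbach group. This proves Theorem \ref{amenable subgroups}.

\section{Proof of Theorem \ref{displacement}}

Because $\Gamma$ acts properly and cocompactly, $d_\gamma$ attains its minimum, and $|\gamma|_\infty \leq \min d_\gamma$ by the triangle inequality. In case (A), the reverse inequality is classical. Join a minimum point $x$ to $\gamma x$ by a shortest path, and concatenate the translates of this path under the powers of $\gamma$. The result is locally shortest, since otherwise the midpoint of the path would be displaced less than $x$. By (A), it is minimizing, so $|\gamma|_\infty = d_\gamma(x)$.

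For the rest of this section, assume (B). The ANR hypothesis enters through the following lemma.

\begin{lemma}\label{vanishing}
    For each $\varepsilon > 0$, there exists $n = n(\varepsilon)$ with the following property. If $Z$ is the quotient of $\hat{X}$ by a subgroup of $\Gamma$, $U \subseteq Z$ is open, and $W$ is the open $\varepsilon$-neighborhood of $U$, then $H^j(W) \to H^j(U)$ is zero for all $j > n$ and all coefficient fields.
\end{lemma}

\begin{proof}
    One may suppose that $\varepsilon < \sys(X)/4$. As $X$ is a compact ANR, there are a finite simplicial complex $K$, maps $a : X \to K$ and $b : K \to X$, and a homotopy from the identity to $b \circ a$ whose tracks have diameter less than $\varepsilon$. The complex $K$ may be taken to be the nerve of any sufficiently fine finite open cover \cite{Hu}. Let $n = \dim K$. Pull back the covering $Z \to X$ by $b$ to obtain a covering $\tilde{K} \to K$ and a map $\tilde{b} : \tilde{K} \to Z$. The homotopy lifts to one that starts at the identity of $Z$, moves points by less than $\varepsilon$, and ends at a map that factors through $\tilde{b}$. Up to homotopy, $U \to W$ therefore factors through $\tilde{b}^{-1}(W)$, which is an open subset of an $n$-dimensional polyhedron.
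\end{proof}

Fix $\gamma \in \Gamma$ and a subgroup $A \cong \integer^k$ that centralizes $\gamma$. Only the trivial subgroup is needed for Theorem \ref{displacement}; the general case will be used in the next section. For an odd prime $p$, let $G = \integer/p$ and
\[
    \Lambda_p(\ell) = \Big\{ (x_i) \in \hat{X}^{G} \,\Big|\, \sum_{i \in G} d(x_i,\gamma x_{i+1}) < \ell \Big\}\textrm{.}
\]
The group $A$ acts diagonally on $\Lambda_p(\ell)$, and $G$ acts by $(b \cdot x)_i = x_{i-b}$. These actions commute, so $G$ acts on $M_p(\ell) = \Lambda_p(\ell)/A$.

Cohomology will have coefficients in $\field_p$, and $H_G^*(M) = H^*(M \times_G EG)$. There are two distinguished classes in $H_G^*(M_p(\ell))$, both compatible with restriction to smaller $\ell$. The class $t$, of degree $k$, is the pullback of the generator of $H^k(BA)$ by the classifying map of the $A$-covering $\Lambda_p(\ell) \times_G EG$. When $A$ is trivial, $t = 1$. The class $u$, of degree two, is the Euler class of the circle bundle associated with the standard inclusion $G \subset S^1$. No power of $u$ vanishes in $H^*(BG)$.

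\begin{lemma}\label{main lemma}
    Let $L > |\gamma|_\infty$, and let $C$ be a positive integer. For all sufficiently large primes $p$, $tu^{Cp} \neq 0$ in $H_G^*(M_p(pL))$.
\end{lemma}

\noindent The proof has two steps. The first treats an exponent that does not depend on $p$. It modifies a long periodic path one piece at a time, in the spirit of Bangert--Klingenberg \cite{BK}.

\begin{lemma}\label{fixed exponent}
    Let $L > |\gamma|_\infty$ and $m \geq 1$. For all sufficiently large primes $p$, $tu^m \neq 0$ in $H_G^*(M_p(pL))$.
\end{lemma}

\begin{proof}
    Identify $A$ with $\integer^k$. Since $\hat{X}$ is contractible, there is a continuous $\Phi : \real^k \times \real \to \hat{X}$ such that $\Phi(v + \alpha,r + j) = \alpha\gamma^j\Phi(v,r)$ for all $\alpha \in A$ and $j \in \integer$. Fix $L_0 \in (|\gamma|_\infty,L)$. By periodicity in $v$, there exist an integer $q \geq 2$ and a number $D$ such that
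    \[
        d(\Phi(v,0),\Phi(v,q)) \leq qL_0 \qquad \textrm{and} \qquad d(\Phi(v,r),\Phi(v,r')) \leq D
    \]
    for all $v \in \real^k$ and $r,r' \in [-q,1]$.

    To $v \in \real^k$ and $r = (r_i) \in [0,q-1]^G$, associate the points $x_i = \Phi(v,-r_i)$. Call the step from $i$ to $i+1$ regular if $r_i$ and $r_{i+1}$ are integers and $r_{i+1} \equiv r_i + 1 \pmod q$. At a regular step, $d(x_i,\gamma x_{i+1})$ vanishes unless $r_i = q-1$, in which case it is at most $qL_0$. At any other step, it is at most $D$. A run of $h$ consecutive regular steps contributes at most $(h+q)L_0$. So, if there are at most $E \geq 1$ irregular steps, then
    \begin{equation}\label{length bound}
        \sum_{i \in G} d(x_i,\gamma x_{i+1}) \leq pL_0 + E(qL_0 + D)\textrm{.}
    \end{equation}

    Let $J_s$ be the join of $s+1$ copies of $G$, a free and $(s-1)$-connected $G$-complex. There are equivariant maps $\rho_s : J_s \to [0,q-1]^G$, each value of which has at most $3s+1$ irregular steps. To construct them, let $[j] \in \{0,\ldots,p-1\}$ represent $j \in G$, and let $\rho_0(a)_i$ be the remainder of $[i-a]$ modulo $q$. Only the step from $a-1$ to $a$ can be irregular. On $J_s = J_{s-1} * G$, set
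    \[
        \rho_s\big((1-\tau)z + \tau a\big)_i = (1-\theta_i)\rho_{s-1}(z)_i + \theta_i\rho_0(a)_i\textrm{,}
    \]
    where $\theta_i$ is the point of $[0,1]$ nearest to $\tau p - [i-a]$. This equals $\rho_{s-1}(z)$ when $\tau = 0$ and $\rho_0(a)$ when $\tau = 1$, so it defines a continuous equivariant map on the join. It overwrites $\rho_{s-1}(z)$ with $\rho_0(a)$ along an arc that begins at $a$, and at most one $\theta_i$ lies in $(0,1)$. At most three irregular steps are created, one where the arc begins and two where it ends.

    For large $p$, inequality \eqref{length bound} with $E = 6m+1$ shows that $\rho_{2m}$ yields an $(A \times G)$-equivariant map $\real^k \times J_{2m} \to \Lambda_p(pL)$. The pullback of $tu^m$ to $\tor^k \times (J_{2m}/G)$ is the product of the top class of $\tor^k$ with $u^m$. This is nonzero, because $J_{2m}$ is $(2m-1)$-connected.
\end{proof}

The second step shows that raising the exponent by one costs arbitrarily little length, uniformly in $p$.

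\begin{lemma}\label{descent}
    Let $\varepsilon > 0$ and $j > n(\varepsilon)$. For any $p$ and $\ell$, if $c \in H_G^j(M_p(\ell))$ and $uc = 0$, then $c$ restricts to zero in $H_G^j(M_p(\ell - 4\varepsilon))$.
\end{lemma}

\begin{proof}
    Put $y_i = \gamma^i x_i$ for $0 \leq i \leq p$, where $x_p = x_0$. This identifies $\Lambda_p(\ell)$ with the space of polygons $(y_0,\ldots,y_p)$ of length less than $\ell$ such that $y_p = \gamma^p y_0$. Use the bicombing to slide $y_1$ to $y_0$, then $y_2$ to $y_0$, and so on through $y_{p-1}$. While $y_i$ is moving, its predecessor is at $y_0$, and its position $y'$ satisfies
    \[
        d(y_0,y') + d(y',y_{i+1}) \leq d(y_0,y') + d(y',y_i) + d(y_i,y_{i+1}) = d(y_0,y_i) + d(y_i,y_{i+1})\textrm{.}
    \]
    The polygon thus stays in $\Lambda_p(\ell)$. It follows that $(x_i) \mapsto x_0$ is a homotopy equivalence from $\Lambda_p(\ell)$ to $\{d_{\gamma^p} < \ell\}$. This map is $A$-equivariant, although the deformation need not be, and $A$ acts on both spaces by covering transformations. It therefore induces isomorphisms
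    \[
        H^*(\{d_{\gamma^p} < \ell\}/A) \cong H^*(M_p(\ell))
    \]
    that commute with restriction. The function $d_{\gamma^p}$ is $2$-Lipschitz for every $p$. By Lemma \ref{vanishing},
    \begin{equation}\label{zero map}
        H^i(M_p(\ell)) \to H^i(M_p(\ell - 2\varepsilon)) \textrm{ is zero for all } i > n(\varepsilon) \textrm{ and all } \ell\textrm{.}
    \end{equation}

    Let $T(\ell) = M_p(\ell) \times_G S^1$. This space fibers over the circle $S^1/G$ with fiber $M_p(\ell)$, and it has the same cohomology as the total space of the circle bundle that defines $u$. The Wang and Gysin sequences
    \begin{gather*}
        H^j(M_p(\ell)) \to H^{j+1}(T(\ell)) \to H^{j+1}(M_p(\ell))\textrm{,}\\
        H^{j+1}(T(\ell)) \to H_G^j(M_p(\ell)) \xrightarrow{\ u\ } H_G^{j+2}(M_p(\ell))
    \end{gather*}
    are exact and commute with restriction. By the second, $c$ is the image of some $c' \in H^{j+1}(T(\ell))$. By the first and \eqref{zero map}, the restriction of $c'$ to $T(\ell - 2\varepsilon)$ comes from $H^j(M_p(\ell - 2\varepsilon))$. Another application of \eqref{zero map} shows that $c'$ vanishes on $T(\ell - 4\varepsilon)$, and the result follows.
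\end{proof}

\begin{proof}[Proof of Lemma \ref{main lemma}]
    Choose $\varepsilon > 0$ so that $L' = L - 4C\varepsilon > |\gamma|_\infty$, and let $m = n(\varepsilon) + 1$. Suppose $p > m$ and $tu^{Cp} = 0$ on $M_p(pL)$. Applying Lemma \ref{descent} a total of $Cp - m$ times shows that $tu^m = 0$ on $M_p(pL')$. Since $m$ and $L'$ do not depend on $p$, Lemma \ref{fixed exponent} rules this out for large $p$.
\end{proof}

It remains to show that, when $G$ acts freely by a definite margin, the nonzero powers of $u$ have exponents bounded linearly in $p$. A bound of this type for periodic points of dynamical systems appears in \cite{TTY}.

Take $A$ to be trivial, and assume for the sake of contradiction that $\min d_\gamma \geq L + 2\eta$, where $L > |\gamma|_\infty$ and $0 < \eta < \sys(X)/2$. Enumerate $\Gamma = \{g_1,g_2,\ldots\}$, and choose $z_1,\ldots,z_N \in \hat{X}$ so that the open balls $B(g_m z_a,\eta)$ cover $\hat{X}$. For fixed $a$, these balls are disjoint and form a locally finite family. Define $f_a : \hat{X} \to \real^2$ by
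\[
    f_a(x) = \big(\eta - d(x,g_m z_a)\big)(1,m) \quad \textrm{for } x \in B(g_m z_a,\eta)
\]
and $f_a = 0$ elsewhere. The map $f = (f_1,\ldots,f_N) : \hat{X} \to \real^{2N}$ is continuous, and $f(x) = f(x')$ implies $d(x,x') < 2\eta$.

If $(x_i) \in \Lambda_p(pL)$, then $d(x_i,\gamma x_{i+1}) < L$ for some $i$, so
\[
    d(x_i,x_{i+1}) \geq d_\gamma(x_{i+1}) - d(x_i,\gamma x_{i+1}) > 2\eta\textrm{.}
\]
Thus $(f(x_i))$ never lies on the diagonal of $(\real^{2N})^G$. Projecting to the orthogonal complement of the diagonal and normalizing gives an equivariant map from $\Lambda_p(pL)$ to a sphere of dimension $2N(p-1) - 1$. Since $p$ is prime, $G$ acts freely on this sphere, whose equivariant cohomology therefore vanishes in degree $2Np$. Hence $u^{Np} = 0$ on $\Lambda_p(pL)$ for every $p$. This contradicts Lemma \ref{main lemma} and proves Theorem \ref{displacement}.

The paths in (B) cannot be allowed to be shortest only up to a constant factor. In the Heisenberg group with its Carnot--Carath\'eodory metric and exponential coordinates, join the identity to $(x,y,z)$ by the segment to $(x,y,0)$, followed by the horizontal lift of a square of signed area $z$. These paths and their left translates vary continuously and, by homogeneity, have length at most a constant times the distance between their endpoints. Yet the center of a cocompact lattice is distorted, and Theorems \ref{main theorem}, \ref{displacement}, and \ref{amenable subgroups} all fail for the quotient.

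\section{Abelian subgroups of maximal rank}

This section proves Theorem \ref{maximal rank}(a). Suppose $A \cong \integer^k$ and $k = \dim X \geq 1$, so that (B) holds. Let $Z = \hat{X}/A$, and let $\zeta$ generate $H_k(Z;\integer) \cong \integer$. A set $V \subseteq Z$ \textbf{carries $\zeta$ modulo $p$} if $\zeta$ maps to zero in $H_k(Z,V;\field_p)$. Such a set is nonempty. The argument rests on the fact that a top-dimensional class has a well-defined support, an idea familiar from the study of quasiflats \cite{BKS}.

\begin{lemma}\label{sublevel sets}
    If $\gamma \in A$ and $L > |\gamma|_\infty$, then $V = \{d_\gamma < L\}/A$ carries $\zeta$ modulo every sufficiently large prime.
\end{lemma}

\begin{proof}
    If a generator of $G$ acts on a point of $\Lambda_p(pL)$ as some $\alpha \in A$ does, then $\alpha^p = e$, so $\alpha = e$. The fixed set of $G$ in $M = M_p(pL)$ therefore comes from the constant sequences and is a copy of $V$. Both $M$ and $V$ are separable, metrizable, and locally contractible, and $\dim M \leq pk$. By the localization theorem of Smith theory \cite[Chapter VII]{Bredon}, the restriction
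    \[
        H_G^j(M) \to H_G^j(M^G) = H^j(V \times BG)
    \]
    is injective for $j > \dim M$. Lemma \ref{main lemma} with $C = k$ now shows that, for large $p$, the generator of $H^k(Z;\field_p)$ restricts nontrivially to $V$. Equivalently, $H_k(V;\field_p) \to H_k(Z;\field_p)$ is onto.
\end{proof}

\begin{lemma}\label{intersections}
    If open sets $V_1,V_2 \subseteq Z$ carry $\zeta$ modulo $p$, then so does $V_1 \cap V_2$.
\end{lemma}

\begin{proof}
    By the Mayer--Vietoris sequence
    \[
        H_{k+1}(Z,V_1 \cup V_2) \to H_k(Z,V_1 \cap V_2) \to H_k(Z,V_1) \oplus H_k(Z,V_2)\textrm{,}
    \]
    it suffices to show that $H_{k+1}(Z,V) = 0$ for every open $V$. The boundary of a relative cycle lies in a compact set $Q \subseteq V$. Choose $\varepsilon$ so that $V$ contains the $\varepsilon$-neighborhood of $Q$. In the proof of Lemma \ref{vanishing}, one may take $\dim K \leq k$. Up to homotopy, $(Z,Q) \to (Z,V)$ then factors through $(\tilde{K},\tilde{b}^{-1}(V))$, which has no homology in degree $k+1$.
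\end{proof}

Let $W \subseteq Z$ be an open set with compact closure that contains a cycle representing $\zeta$. By Lemmas \ref{sublevel sets} and \ref{intersections}, any finitely many of the sets $\{d_\gamma < L\}/A$, with $\gamma \in A$ and $L > |\gamma|_\infty$, have a common point in $W$. By compactness, all of the corresponding closed sets $\{d_\gamma \leq L\}/A$ have a common point. Any lift $y$ of it satisfies $d(\alpha y,\beta y) = \|\alpha - \beta\|_\infty$ for all $\alpha,\beta \in A$. This proves part (a).

\section{Flats in the piecewise Riemannian setting}

Suppose in addition that $X$ is a Riemannian polyhedron with no conjugate points. Since $Z$ is a $k$-dimensional complex, $\zeta$ is represented by a unique simplicial cycle. Let $S \subseteq \hat{X}$ be the preimage of the union of the closed $k$-simplices that occur in it. Then $S/A$ is compact. It will be shown that $S$ is the flat in Theorem \ref{maximal rank}(b).

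At an interior point $x$ of one of those simplices, $\zeta$ is nonzero in $H_k(Z,Z \setminus \{x\})$, both integrally and modulo every large prime. This has two consequences. First, by Lemma \ref{sublevel sets}, $d_\gamma = |\gamma|_\infty$ on $S$ for all $\gamma \in A$. Second,
\begin{equation}\label{covering property}
    \textrm{the image of any $A$-equivariant map $\real^k \to \hat{X}$ or $S \to \hat{X}$ contains $S$.}
\end{equation}
Indeed, the induced map $\tor^k \to Z$ is a homotopy equivalence, and the induced map $S/A \to Z$ is homotopic to the inclusion. In either case, its compact image contains a cycle representing $\zeta$.

Let $\gamma \in A$ be nontrivial. As at the start of the third section, each minimum point $x$ of $d_\gamma$ lies on a minimizing line that $\gamma$ translates by $|\gamma|_\infty$. Let $\varphi_s^\gamma(x)$ be the point at signed distance $s|\gamma|_\infty$ from $x$ along this line. By the uniqueness and continuity of geodesics, $\varphi^\gamma$ is a continuous flow on the minimum set of $d_\gamma$. It commutes with $A$, and $\varphi_1^\gamma = \gamma$. Applying \eqref{covering property} to $\varphi_s^\gamma$ and $\varphi_{-s}^\gamma$ shows that the flow preserves $S$.

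Fix $y \in S$ and a basis $\gamma_1,\ldots,\gamma_k$ of $A$, which identifies $A$ with $\integer^k$. The map $\Psi : \real^k \to S$ defined by
\[
    \Psi(s_1,\ldots,s_k) = \varphi_{s_1}^{\gamma_1} \circ \cdots \circ \varphi_{s_k}^{\gamma_k}(y)
\]
is equivariant, so by \eqref{covering property} it is onto. Hence $S$ is connected, and its homeomorphisms act transitively on it. It is therefore a $k$-manifold, and each of its $(k-1)$-simplices lies in exactly two of its $k$-simplices.

Call a unit-speed path in $S$ a \textbf{trajectory} if it is a Riemannian geodesic inside the $k$-simplices and meets the $(k-1)$-skeleton only transversally, at interior points of $(k-1)$-simplices, where it passes to the other $k$-simplex of $S$ with the same tangential velocity.

\begin{lemma}\label{geodesic flow}
    Trajectories are shortest paths in $\hat{X}$. Almost every unit vector tangent to $S/A$ determines a trajectory defined on all of $\real$, and the resulting flow preserves the Liouville measure.
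\end{lemma}

\begin{proof}
    By (A), it is enough to check that a trajectory is shortest near a point $x$ where it crosses a face. Choose a smooth function on the face whose gradient at $x$ is the tangential velocity, which has norm less than one. Near $x$, the method of characteristics extends it to a solution of $|\nabla h| = 1$ in each $k$-simplex of $\hat{X}$ that contains the face, with either sign for the normal derivative. Choose the signs so that the trajectory is a gradient line. Then $h$ is $1$-Lipschitz near $x$ and increases at unit rate along the trajectory, which proves the first claim.

    The rest is as for billiards (cf. \cite{Lebedeva2005}). Geodesics in an open $k$-simplex minimize, so they have bounded length. The unit vectors whose geodesics reach its boundary tangentially or in the $(k-2)$-skeleton form a null set. By Santal\'o's formula, the map from one crossing to the next is defined and invertible almost everywhere, and it preserves the volume on the unit ball bundles of the faces, which parametrize the tangential velocities. This volume is finite for $S/A$. By Poincar\'e recurrence, the times between crossings almost surely have divergent sum in both directions. The flow is the suspension of this map, and the suspended measure is the Liouville measure.
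\end{proof}

The next lemma adapts the argument of Burago--Ivanov \cite{BI}.

\begin{lemma}\label{euclidean norm}
    The norm $\|\cdot\|_\infty$ is Euclidean, and there is a $1$-Lipschitz map $F : (S,d) \to (\real^k,\|\cdot\|_\infty)$ such that $F(\gamma x) = F(x) + \gamma$ for all $\gamma \in A$.
\end{lemma}

\begin{proof}
    Let $\langle \cdot,\cdot \rangle$ be the inner product, with norm $\|\cdot\| \geq \|\cdot\|_\infty$, whose unit ball is the ellipsoid of maximal volume in the unit ball of $\|\cdot\|_\infty$. By John's theorem, there are finitely many $\lambda_i > 0$ and vectors $w_i$ such that $\sum \lambda_i = k$ and
    \[
        |\langle w_i,\xi \rangle| \leq \|\xi\|_\infty\textrm{,} \qquad \sum \lambda_i \langle w_i,\xi \rangle w_i = \xi \qquad \textrm{for all } \xi \in \real^k\textrm{.}
    \]
    Whenever $|\langle w,\cdot \rangle| \leq \|\cdot\|_\infty$, the function
    \[
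        b_w(x) = \inf_{\gamma \in A} \big[ \langle w,\gamma \rangle + d(x,\gamma y) \big]
    \]
    is finite and $1$-Lipschitz, and $b_w(\gamma x) = b_w(x) + \langle w,\gamma \rangle$. So $F = \sum \lambda_i b_{w_i} w_i$ has the required equivariance. Since $S/A$ is compact and $d(y,\gamma y) = |\gamma|_\infty$, the differences $b_w - \langle w,F \rangle$ and $d(x,x') - \|F(x) - F(x')\|_\infty$ are bounded on $S$.

    Integrals will be taken with respect to the normalized Liouville measure of $S/A$. The function $h_w(v) = db_w(v)$ is defined for almost every unit vector $v$, and averaging over unit spheres gives $\int h_w^2 \leq 1/k$. Let $\bar{h}_w$ be its Birkhoff average along the flow. This is an orthogonal projection of $h_w$ in $L^2$, so $\int \bar{h}_w^2 \leq \int h_w^2$, with equality only if $\bar{h}_w = h_w$ almost everywhere.

    For almost every $v$, the trajectory $c_v$ has a rotation vector $R(v) = \lim_{s \to \infty} F(c_v(s))/s$. The bounded differences above show that $\bar{h}_w = \langle w,R \rangle$ and, because $c_v$ minimizes, that $\|R\|_\infty = 1$. Therefore
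    \[
        1 \leq \int \|R\|^2 = \sum \lambda_i \int \bar{h}_{w_i}^2 \leq \sum \lambda_i \int h_{w_i}^2 \leq \frac{1}{k} \sum \lambda_i = 1\textrm{.}
    \]
    Equality holds throughout. Hence $dF(v) = R(v)$ and $\|dF(v)\| = \|dF(v)\|_\infty = 1$ for almost every $v$. At almost every point of $S$, then, $dF$ is a linear isometry onto $\real^k$ for both norms, and the norms coincide.

    It follows that $b_w$ is defined for every unit vector $w$ and that
    \[
        \int \bar{h}_w^2 = \int \langle w,dF(v) \rangle^2 = \frac{1}{k} \geq \int h_w^2\textrm{.}
    \]
    Thus $db_w = \langle w,dF \rangle$ almost everywhere on $S$. Since $S$ is a connected union of closed $k$-simplices, $b_w - \langle w,F \rangle$ is constant on $S$. Every $\langle w,F \rangle$ is therefore $1$-Lipschitz on $(S,d)$, and so is $F$.
\end{proof}

For $x \in S$ and nontrivial $\gamma \in A$, the map $F$ preserves the distance from $x$ to $\gamma x$. Being a $1$-Lipschitz map to Euclidean space, it must satisfy $F(\varphi_s^\gamma(x)) = F(x) + s\gamma$. Hence $F \circ \Psi$ is a translation of $\real^k$. As $\Psi$ is onto, $F$ is a homeomorphism. If $F(x') - F(x) = s\gamma$, then $x' = \varphi_s^\gamma(x)$, so
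\[
    d(x,x') = |s||\gamma|_\infty = \|F(x') - F(x)\|_\infty\textrm{.}
\]
Such pairs are dense in $S \times S$, and $F$ is an isometry. This proves part (b).

For the last assertion of Theorem \ref{maximal rank}, let $k \geq 2$ and give $X = (\real^k/\integer^k) \times [-1,1]$ the metric
\[
    \frac{dx_1^2}{2+r} + \frac{dx_2^2}{2-r} + dx_3^2 + \cdots + dx_k^2 + dr^2\textrm{.}
\]
Metrics of this form, in which the inverse of the metric on the tori is concave in $r$, are used in \cite{OpenAI}. Since $(\xi,a) \mapsto \xi^2/a$ is convex for $a > 0$, the energy is a convex function on the convex set of Lipschitz paths $[0,1] \to \real^k \times [-1,1]$ with given endpoints. It is strictly convex, because equality forces first the $r$-components and then the other components of two paths to agree.

Let $c$ be a constant-speed geodesic and $c'$ another path with the same endpoints. If $\{\chi_j\}$ is a sufficiently fine smooth partition of unity on $[0,1]$, then the derivative of the energy at $c$ in each admissible direction $\chi_j(c' - c)$ is nonnegative. Summing gives the same for $c' - c$, so $c$ is the unique minimizer. Thus $X$ has no conjugate points.

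The displacement of the unit translation in $x_1$ attains its minimum $1/\sqrt{3}$ exactly where $r = 1$. That of the unit translation in $x_2$ does so exactly where $r = -1$. The conclusion of (a) therefore fails for $A = \pi_1(X)$, and with it the conclusion of (b). This completes the proof of Theorem \ref{maximal rank}.

Two problems are left open. The bound on the rank uses only the contractibility of $\hat{X}$, but the proof of finite generation needs either (A) or Lemma \ref{vanishing}. Also, the proof of Theorem \ref{amenable subgroups} relies on the structure theory of elementary amenable groups.

\begin{question}
    Does Theorem \ref{main theorem} hold when $\hat{X}$ has a continuous geodesic bicombing but $X$ is an infinite-dimensional space that is not an ANR?
\end{question}

\begin{question}
    Must every amenable subgroup of $\Gamma$ be a Bieberbach group?
\end{question}

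\end{document}
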